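\documentclass[preprint,prb,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dett}{\operatorname{det}_2}
\begin{document}

\title{Spin dependent statistics and non-Abelian holonomy of unit skyrmions in quantum Hall ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Berry holonomy of quantum Hall skyrmions of topological charge one, the case in which the standard calculation of skyrmion statistics breaks down. At $\nu=1$ we obtain the overlaps of the microscopic many-skyrmion states in closed form, with a rigorous error bound. Two skyrmions that are a distance $R$ apart and share $K$ reversed spins have exchange phase $\pi+\pi K-\pi K/\log R^2$ to leading order. Their statistical angle therefore varies continuously with spin once $K$ is of order $\log R$. For four or more skyrmions, any rotation of the internal spin modes can be produced by a loop that braids nothing, even in the limit where all separations diverge. We also prove the spin dependence at every Laughlin filling $1/m$, after an average over $R$, without assuming screening.
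\end{abstract}

\maketitle

At weak Zeeman coupling, the charge added to a quantum Hall ferromagnet is carried by skyrmions.\cite{sondhi,moon} The basic excitations of this kind have topological charge one, and we call them unit skyrmions. They have been observed near $\nu=1$.\cite{barrett} Their statistics matters because it decides which states they can form at finite density.

Yang and Sondhi\cite{ys} applied the Berry phase method of Arovas, Schrieffer and Wilczek\cite{asw} to microscopic skyrmion wave functions. For winding number $n>1$ at $\nu=1/m$ they found the angle $n^2\pi/m$, whatever the size or spin. For $n=1$ their expansion fails. They noticed that the phase then depends on the sizes and orientations of the skyrmions. They did not evaluate it, and argued that the dependence should disappear when Coulomb and Zeeman energies cut off the tails. Dziarmaga\cite{dz} found that one family of two-skyrmion states of the hard-core model gains a phase $\pi$ per reversed spin, while another does not. Later microscopic derivations of the Hopf term\cite{hopf} are gradient expansions of an effective action, and the rigorous analysis of Lambert, Lundholm and Rougerie\cite{llr} concerns polarized holes at $\nu=1$. To our knowledge there has been no controlled calculation for unit skyrmions.

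In this paper we give one. At $\nu=1$ we prove an asymptotic formula, Eq.~(\ref{main}), for the overlaps of any number of unit skyrmions. It determines the anomalous phase of Ref.~\onlinecite{ys}, Eq.~(\ref{anomaly}), and the exchange phase of a pair of definite spin, Eq.~(\ref{thetaK}). It also gives the full non-Abelian holonomy of $M$ skyrmions, Eq.~(\ref{holonomy}). The angle of the polarized holes is recovered when the spin is fixed and a braid is enlarged uniformly, but the corrections decay only as $1/\log R$. They are of order one if the spin grows like $\log R$, or if the separations grow at different rates. Finally we prove the spin dependence for every odd $m$ in an averaged form, Eq.~(\ref{average}).

The logarithms behind these effects have a classical counterpart in the metric of $\sigma$ model lumps.\cite{ward} Our one-magnon problem also resembles the braiding of Aharonov-Casher zero modes studied by Kenneth and Avron,\cite{ka} where the holonomy is likewise computed from a Gram matrix of meromorphic modes. We begin by describing the states.

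\medskip\noindent
{\bf Wave Functions of Definite Spin:}
We use units in which $2\ell^2=1$, with $\ell$ the magnetic length, and take $m=1/\nu$ odd. The Laughlin state of $N$ electrons is $\psi_m=\prod_{i<j}(z_i-z_j)^m e^{-\sum_i|z_i|^2/2}$. The state of $M$ unit skyrmions with positions $\xi_a$ and complex core parameters $\lambda_a$ is\cite{moon,ys}
\begin{equation}
\Psi_\xi(\lambda)=\psi_m\prod_{i=1}^N f(z_i)\binom{1}{u_\lambda(z_i)}_i,\qquad
f(z)=\prod_a(z-\xi_a),\qquad u_\lambda(z)=\sum_a\frac{\lambda_a}{z-\xi_a}.
\label{wf}
\end{equation}
Let $\Psi^K_\xi(\lambda)$ be its component with $K$ down spins. It has definite $S_z$ and is an exact zero mode of the hard-core interaction.\cite{mfb} It is also annihilated by point impurities at the $\xi_a$ that repel up spins.

The state $\Psi^K_\xi(\lambda)$ contains $K$ magnons in the mode $u_\lambda$. Unless $\sigma=\sum_a\lambda_a$ vanishes, this mode decays as $1/z$ and is not normalizable as $N\to\infty$. At fixed $K$ we therefore take $\lambda$ in the space $V=\{\sigma=0\}$, of dimension $M-1$. The map $\lambda^{\otimes K}\mapsto\Psi^K_\xi(\lambda)$ extends linearly to the symmetric power $\Sym^KV$. This is the internal space of the skyrmions at spin $K$.

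All these states are holomorphic in $\xi$. If ${\cal G}$ is the Gram matrix of a holomorphic basis, Berry transport of the coefficient vector $v$ obeys\cite{wz}
\begin{equation}
dv=-{\cal G}^{-1}(\partial{\cal G})\,v,\qquad \partial=\sum_a d\xi_a\,\partial/\partial\xi_a .
\label{transport}
\end{equation}
For two skyrmions the internal space is one dimensional. Take $\lambda=(1,-1)$ and $\xi_1=-\xi_2=\frac12Re^{i\varphi}$, and let $\varphi$ run from $0$ to $\pi$. The norm of $\Psi^K$ depends only on $R$, so Eq.~(\ref{transport}) integrates at once. At the end $u_\lambda$ has changed sign, which adds $\pi K$. After removing the Aharonov-Bohm phase $-\pi\nu R^2/2$ we are left with the exchange phase
\begin{equation}
\theta_K=\pi K+\frac{\pi\nu R^2}{2}-\pi\frac{d\log\|\Psi^K\|^2}{d\log R^2}.
\label{defth}
\end{equation}

In general we write $\xi_{ab}=\xi_a-\xi_b$ and assume $R\le|\xi_{ab}|\le R^2$ with $R$ large. We let $r(z)$ be the distance to the nearest skyrmion, $\omega=\min(1,r)$, and $B_a$ the disc of radius $R/4$ about $\xi_a$. The positive constants $C,c$ may change from line to line. They depend on $m$, $M$, a bound on the core parameters, and any other parameter said to be fixed, but not on $R$ or $N$.

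\medskip\noindent
{\bf Overlaps at $\nu=1$:}
Let $m=1$, and let $\lambda,\mu\in\mathbb C^M$ be bounded, with the same sum $\sigma$. We shall prove that there are numbers $C_N$, independent of $\xi,\lambda,\mu$, such that
\begin{equation}
\lim_{N\to\infty}\frac{\langle\Psi_\xi(\lambda)|\Psi_\xi(\mu)\rangle}{C_NN^{|\sigma|^2}}
=Z\,e^{\lambda^\dagger g\mu}\Big[\prod_aE(\bar\lambda_a\mu_a)+{\cal E}\Big],\qquad
|{\cal E}|+|\nabla_\xi{\cal E}|\le CR^{-2+\epsilon},
\label{main}
\end{equation}
for each fixed $\epsilon>0$. The limit commutes with derivatives in $\xi$. Here
\begin{gather}
Z=e^{\sum_a|\xi_a|^2}\prod_{a<b}|\xi_{ab}|^{-2},\qquad
g_{aa}=\gamma_E,\qquad g_{ab}=-\log|\xi_{ab}|^2\quad(a\ne b),\nonumber\\
E(t)=\prod_{j\ge1}\Big(1+\frac tj\Big)e^{-t/j}=\frac{e^{-\gamma_Et}}{\Gamma(1+t)},\nonumber
\end{gather}
and $\gamma_E$ is Euler's constant. The proof has four steps.

{\em (i) Reduction to a determinant.}
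The lowest Landau level projector has kernel $k(z,z')=\pi^{-1}e^{z\bar z'-|z|^2/2-|z'|^2/2}$. Let $k^{(n)}$ be its truncation to the first $n$ orbitals. The product $\|\Psi_\xi(0)\|^2/Z$ is proportional to the $M$-point function of $N+M$ electrons in a filled level. This is the standard identity, used also in Ref.~\onlinecite{llr},
\[
\|\Psi_\xi(0)\|^2=C_NZ\det[\pi k^{(N+M)}(\xi_a,\xi_b)].
\]
The determinant tends to $1+O(e^{-R^2})$ as $N\to\infty$.

The state (\ref{wf}) is a Slater determinant. Let $P_N$ project on the orbitals $f(z)z^je^{-|z|^2/2}$ with $0\le j<N$, and put $h=\bar u_\lambda u_\mu$. Then
\[
\langle\Psi_\xi(\lambda)|\Psi_\xi(\mu)\rangle=\|\Psi_\xi(0)\|^2\det(1+A_N),\qquad A_N=P_NhP_N .
\]
The $P_N$ increase to the projector $P$ on all orbitals that vanish at the $\xi_a$. Its kernel is
\[
k_\xi(z,z')=k(z,z')-\sum_{a,b}k(z,\xi_a)({\sf k}^{-1})_{ab}k(\xi_b,z'),\qquad {\sf k}_{ab}=k(\xi_a,\xi_b).
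\]
Let $k_a$ be the same kernel for a single hole at $\xi_a$. We have $\pi{\sf k}=1+O(e^{-R^2/2})$. Also $|({\sf k}^{-1})_{ab}|\le Ce^{-|\xi_{ab}|^2/2M}$, since each term of a cofactor contains a chain of at most $M$ links from $a$ to $b$. It follows that
\begin{align}
|k_\xi(z,z')|&\le C\omega(z)\omega(z')e^{-c|z-z'|^2},\label{k1}\\
|k_\xi(z,z')-k_a(z,z')|&\le Ce^{-cR^2}\omega(z)\omega(z')e^{-c|z-z'|^2}\qquad(z,z'\in B_a).\label{k2}
\end{align}
The factors $\omega$ come from the Schwarz lemma, because the kernels vanish at the holes and are analytic in $z,\bar z'$ apart from Gaussian factors.

Since $\omega^2|h|\le C(1+r)^{-2}$, Eq.~(\ref{k1}) bounds the Hilbert-Schmidt norm of $A=PhP$ by $C$. Hence $A_N\to A$ in that norm. We write $\det(1+A_N)=e^{\tr A_N}\dett(1+A_N)$. The regularized determinant $\dett$ is continuous in the Hilbert-Schmidt norm and satisfies $|\dett(1+A)|\le e^{\|A\|_2^2/2}$. For $\|A\|_2<1$ its logarithm is $-\sum_{n\ge2}(-1)^n\tr A^n/n$.\cite{simon}

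{\em (ii) The first trace.}
We have $\tr A_N=\int\rho_Nh$, where the density $\rho_N$ increases to $\rho(z)=k_\xi(z,z)$. It differs from $k^{(N+M)}(z,z)$ by a function of one sign and total weight $M$. Moreover $\pi k^{(n)}(z,z)$ is the probability that a Gamma variable of shape $n$ exceeds $|z|^2$. The integral of $k^{(N+M)}(z,z)/|z|^2$ over $|z|>L$ is therefore $\log(N/L^2)+o(1)$. As $h=|\sigma|^2/|z|^2+O(|z|^{-3})$ at infinity,
\[
\lim_{N\to\infty}\big(\tr A_N-|\sigma|^2\log N\big)=\lim_{L\to\infty}\Big(\int_{|z|<L}\rho h-|\sigma|^2\log L^2\Big).
\]
By Eq.~(\ref{k2}) in the discs, and the formula for $k_\xi$ outside them,
\[
\pi\rho=1-e^{-r^2}+O(\omega^2e^{-cR^2-cr^2}).
\]
Now $h$ is a combination of the functions $1/[(\bar z-\bar\xi_a)(z-\xi_b)]$. For $a=b$ we use $\int_0^{L^2}(1-e^{-s})ds/s=\log L^2+\gamma_E+o(1)$. For $a\ne b$, angular integration about $\xi_a$ shows that the constant part of $\rho$ gives $\log L^2-\log|\xi_{ab}|^2+o(1)$. In that case the term $e^{-r^2}$ gives zero in $B_a$ and $B_b$, again by angular integration. In both cases each remaining hole contributes $O(R^{-2})$. Thus
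\begin{equation}
\lim_{N\to\infty}\big(\tr A_N-|\sigma|^2\log N\big)=\lambda^\dagger g\mu+O(R^{-2}).
\label{tr1}
\end{equation}

{\em (iii) The higher traces.}
For $n\ge2$, $\tr A^n=\int\prod_{j=1}^nh(z_j)k_\xi(z_j,z_{j+1})$, with $z_{n+1}=z_1$. For functions $q_j\ge0$ and any two distinct indices $i,i'$,
\begin{equation}
\int\prod_{j=1}^nq_j(z_j)e^{-c|z_j-z_{j+1}|^2}\le C^n\|q_i\|_2\|q_{i'}\|_2\prod_{j\ne i,i'}\|q_j\|_\infty .
\label{cycle}
\end{equation}
To see this, write the integral as a trace and estimate two of its factors in Hilbert-Schmidt norm.

Suppose the $z_j$ do not all lie in one disc $B_a$. Then either some link $|z_j-z_{j+1}|$ exceeds $R/8$, or two consecutive points have $r\ge R/8$. The first case contributes at most $C^ne^{-cR^2}$. The second contributes at most $C^nR^{-2}$, by Eqs.~(\ref{k1}) and (\ref{cycle}).

Within $B_a$ we replace $k_\xi$ by $k_a$ using Eq.~(\ref{k2}). Put $w=z-\xi_a$ and $t_a=\bar\lambda_a\mu_a$. We have $u_\lambda=\lambda_a/w+v_\lambda$, where $v_\lambda$ is analytic in $B_a$ and $|v_\lambda|\le C/R$. So $h=h_0+h_1+h_2$, with
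\[
h_0=\frac{t_a}{|w|^2},\qquad h_1=\frac{\bar\lambda_av_\mu}{\bar w}+\frac{\mu_a\bar v_\lambda}{w},\qquad h_2=\bar v_\lambda v_\mu .
\]
On $B_a$, both $\omega^2h_1$ and $\omega^2h_2$ are bounded and have $L^2$ norm at most $C\sqrt{\log R}/R$. Expanding the product gives terms of four kinds.
\begin{itemize}
\item Terms with at least two factors other than $h_0$ are at most $C^nR^{-2}\log R$, by Eq.~(\ref{cycle}).
\item Terms whose only such factor is $h_1$ vanish. Indeed $h_1$ has zero angular average, while the cyclic product of the $k_a$ is invariant under rotation about $\xi_a$.
\item Terms whose only such factor is $h_2$ are at most $C^nR^{-2}\log R$. Here we use $|h_2|\le CR^{-2}$, with Eq.~(\ref{cycle}) for $n\ge3$ and $\int_{B_a}(1+r)^{-2}\le C\log R$ for $n=2$.
\item In the term with only $h_0$, we may extend the integrals to the plane at a cost $C^nR^{-2}$, as above. The operator $|w|^{-2}$ has eigenvalues $1/j$ on the orbitals $w^j$, $j\ge1$. The term is thus $t_a^n\sum_{j\ge1}j^{-n}$.
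\end{itemize}

Summing the series for $\log\dett$, we find that the entire function
\[
D(s)=\dett(1+sA)-\prod_aE(st_a)
\]
is $O(R^{-2}\log R)$ on a disc $|s|\le c$. Everywhere it is at most $2e^{C|s|^2}$. Hadamard's three circles theorem, with a large fixed outer radius, gives $D(1)=O(R^{-2+\epsilon})$. Together with Eq.~(\ref{tr1}) this proves the bound on ${\cal E}$.

{\em (iv) Derivatives.}
Replace $\xi$ by $\eta$ in the bra of Eq.~(\ref{main}). The normalized overlap is then analytic in $(\bar\eta,\xi)$. It is locally bounded uniformly in $N$, by the Cauchy-Schwarz inequality, the bound $\det(1+A_N)\le e^{\tr A_N}$ for $\lambda=\mu$, and step (ii). It converges on $\eta=\xi$, which is a set of uniqueness. By Vitali's theorem it converges locally uniformly, together with its derivatives.

Continue $Z$ and $g$ by replacing $\bar\xi$ with $\bar\eta$, and let Eq.~(\ref{main}) define the continuation of ${\cal E}$. For a unit vector $e\in\mathbb C^M$, set $\xi=\xi^0+se$ and $\bar\eta=\bar\xi^0+s\bar e$, with $|s|<1$. We have $|Z(\bar\eta,\xi)|=e^{-|\xi-\eta|^2/2}\sqrt{Z(\xi)Z(\eta)}$ and $|g_{ab}|\le C\log R$. So the Cauchy-Schwarz inequality gives $|{\cal E}|\le R^C$ for these $s$. For real $s$ we already know that $|{\cal E}|\le CR^{-2+\epsilon}$. The two-constants theorem in each half disc then yields
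\[
|{\cal E}|\le CR^{-2+\epsilon+C|s|}\qquad(|s|\le1/2).
\]
Cauchy's estimate on the circle $|s|=1/\log R$ bounds the derivative at $s=0$ by $CR^{-2+\epsilon}\log R$. Since $\epsilon$ is arbitrary, Eq.~(\ref{main}) is proved.

\medskip\noindent
{\bf Berry Phase Calculations:}
We first consider the unprojected states (\ref{wf}) at $\nu=1$, with $\lambda$ held fixed. Their Berry connection follows from Eq.~(\ref{main}) with $\mu=\lambda$:
\[
\partial\log\|\Psi\|^2=\sum_a\bar\xi_a\,d\xi_a-\sum_{a<b}\big(1+2\,{\rm Re}\,\bar\lambda_a\lambda_b\big)\,d\log\xi_{ab}+O(R^{-2+\epsilon}|d\xi|).
\]
The first sum is the Aharonov-Bohm term for one unit of charge on each skyrmion. Let $b$ go once counterclockwise around $a$, on a path of length $O(R)$ that encloses no other skyrmion. Restoring $\ell$, we find the additional phase
\begin{equation}
\Delta\gamma=2\pi\Big(1+\frac{{\rm Re}\,\bar\lambda_a\lambda_b}{\ell^2}\Big)+O(R^{-1+\epsilon}).
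\label{anomaly}
\end{equation}
This is the dependence on size and orientation noticed in Ref.~\onlinecite{ys}. It does not decay with distance, and it is exactly bilinear in the core parameters.

We now turn to a pair with definite spin, allowing $1\le K\le\kappa\log R$ for any fixed $\kappa$. Put $x=4\log R$. By Eq.~(\ref{main}), $\|\Psi^K\|^2/(C_NZ)$ tends to the coefficient of $t^K$ in
\[
e^{xt}\big[\Gamma(1+t)^{-2}+\tilde{\cal E}(t)\big].
\]
Both $\tilde{\cal E}$ and $R\,\partial_R\tilde{\cal E}$ are entire in $t$, and are $O(R^{-1+\epsilon})$ on bounded sets. For any entire $\phi=\sum_j\phi_jt^j$, the coefficient of $t^K$ in $e^{xt}\phi$ is
\begin{equation}
\frac{x^K}{K!}\sum_j\phi_j\frac{K(K-1)\cdots(K-j+1)}{x^j}
=\frac{x^K}{K!}\Big[\phi(K/x)+O\big(\|\phi\|/x\big)\Big],
\label{coef}
\end{equation}
where $\|\phi\|$ is the maximum of $|\phi|$ on $|t|\le\kappa+1$. This holds because each fraction in the sum differs from $(K/x)^j$ by at most $j^2(K/x)^{j-1}/x$.

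Define polynomials by $\sum_Kp_K(x)t^K=e^{xt}/\Gamma(1+t)^2$, so that $p_K'=p_{K-1}$. The function $\Gamma(1+t)^{-2}$ is bounded away from zero on $[0,\kappa]$. Equation (\ref{coef}) therefore shows that $\tilde{\cal E}$ is negligible, and that $p_{K-1}/p_K=(K/x)[1+O(1/x)]$. Substituting in Eq.~(\ref{defth}), we obtain
\begin{align}
\theta_K&=\pi+\pi K-2\pi\frac{p_{K-1}(4\log R)}{p_K(4\log R)}+O(R^{-1+\epsilon})\nonumber\\
&=\pi+\pi K-\frac{\pi K}{\log R^2}\Big[1+O\Big(\frac1{\log R}\Big)\Big].
\label{thetaK}
\end{align}
For example, $\theta_1=2\pi-\pi/(\log R^2+\gamma_E)+O(R^{-1+\epsilon})$.

The first term is the angle of polarized holes. The second is the dependence found by Dziarmaga.\cite{dz} It arises because the normalizable mode is odd under exchange, and it drops out for even $K$. The third term does not drop out. As $K$ increases through even values to $\log R^2$, the exchange phase passes from the fermionic to the bosonic value, however large $R$ may be.

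\medskip\noindent
{\bf More Than Two Skyrmions:}
We keep $\nu=1$, fix $K$, and write $\Lambda=\log R^2$. From now on $g$ denotes the restriction of that Hermitian form to $V$. Its eigenvalues lie between $\Lambda-C$ and $C\Lambda$. The upper bound is immediate. For the lower bound, Eq.~(\ref{tr1}) and averaging over angles in each disc give, for unit $\lambda\in V$,
\[
\lambda^\dagger g\lambda+O(R^{-2})=\int\rho|u_\lambda|^2\ge\sum_a\int_{B_a}\rho|u_\lambda|^2\ge\Lambda-C .
\]

The Gram matrix ${\cal G}_K$ on $\Sym^KV$ is the part of Eq.~(\ref{main}) of degree $K$ in each of $\bar\lambda$ and $\mu$. Since $E(t)=1+O(t^2)$, the corrections to $\Sym^Kg/K!$ contain at most $K-2$ factors of $g$. Hence
\[
{\cal G}_K=\frac{Z}{K!}(\Sym^Kg)(1+Y),\qquad Y=O(\Lambda^{-2}),\qquad
\partial Y=O\big(\Lambda^{-3}|\partial g|+R^{-2+\epsilon}|d\xi|\big).
\]
The connections of ${\cal G}_K/Z$ and of $\Sym^Kg$ thus differ by a term that obeys the same bound as $\partial Y$. Each connection preserves a metric comparable to $\Lambda^K$ times the standard one. So their transport operators differ by at most $C$ times the integral of that bound.

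Consider a braid of length at most $R^{7/4}$. Let $\Omega$ be the total signed area that it encloses and $\Theta=\sum_{a<b}\Delta\arg\xi_{ab}$. Put ${\cal L}=\int\sum_{a<b}|d\log\xi_{ab}|$. Let $T$ be the transport on $V$ defined by $dv=-g^{-1}(\partial g)v$, followed by the permutation $S$ that restores the labels. We conclude that the holonomy of the braid is
\begin{equation}
U_K=e^{-2i\Omega}\,e^{i\Theta}\,\Sym^KT+O\big((1+{\cal L})/\Lambda^3\big).
\label{holonomy}
\end{equation}

Suppose first that a fixed braid is enlarged by the factor $R$. Then $g=\Lambda+O(1)$ on $V$, and
\begin{equation}
T=S\Big[1+\frac1\Lambda\sum_{a<b}X_{ab}\int d\log\xi_{ab}+O(\Lambda^{-2})\Big].
\label{fixed}
\end{equation}
Here $X_{ab}$ is the magnon hopping matrix $|a\rangle\langle b|+|b\rangle\langle a|$, projected on $V$. For $M\ge3$, $X_{12}$ and $X_{13}$ do not commute. As $R\to\infty$ only the phase $\pi$ per exchange and the permutation of the modes survive. This is a precise sense in which the conclusion of Ref.~\onlinecite{ys} extends to unit skyrmions.

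It does not extend to general paths with diverging separations. Take $M\ge4$ and place the skyrmions on the real axis at
\[
\xi_a=(a-1)R^{\tau_a},\qquad \tau_1=\tau_2=1,\quad\tau_3=s,\quad\tau_a=t\ \ (a\ge4),\qquad1\le s\le t\le\tfrac32 .
\]
Let $(s,t)$ run around a fixed triangle that has a vertex at $(1,1)$. The skyrmions keep their order on the line, so the loop is contractible and $\Omega=\Theta=0$. Its length is $O(R^{3/2})$, and ${\cal L}=O(\Lambda)$. For $a<b$,
\[
\log|\xi_{ab}|^2=\Lambda\tau_b+2\log\big[(b-1)-(a-1)R^{\tau_a-\tau_b}\big].
\]
The last term is bounded, and monotone on each side of the triangle. Therefore $g/\Lambda$ differs by $O(1/\Lambda)$, both uniformly and in total variation, from
\[
\lambda^\dagger g_\infty\lambda=-\sum_{a\ne b}\tau_{\max(a,b)}\bar\lambda_a\lambda_b .
\]
Along a real path $\partial g=\frac12dg$. So $T$ converges, with error $O(1/\Lambda)$, to the holonomy of $\frac12g_\infty^{-1}dg_\infty$.

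To evaluate it, put $p=\lambda_1+\lambda_2$ and $q=p+\lambda_3$. For $a\ge4$ write $\lambda_a=-q/(M-3)+y_a$, so that $\sum_ay_a=0$. With $\beta=(M-2)/(M-3)$ we find
\[
\lambda^\dagger g_\infty\lambda=\tfrac12|\lambda_1-\lambda_2|^2+t\sum_{a\ge4}|y_a|^2+(\bar p,\bar q)\,G\binom pq,\qquad
G=\begin{pmatrix}2s-\frac12&-s\\-s&\beta t\end{pmatrix}.
\]
The first two blocks are scalar and have trivial holonomy. In the last block the curvature is $-\frac14[G^{-1}\partial_sG,G^{-1}\partial_tG]\,ds\wedge dt$, and
\[
[G^{-1}\partial_sG,G^{-1}\partial_tG]=\frac{\beta}{2(\det G)^2}\begin{pmatrix}-s&\beta t\\ \frac12-2s&s\end{pmatrix}.
\]
This matrix has eigenvalues $\pm i\beta/[2(\det G)^{3/2}]$. The block is a real plane with a metric connection. Its holonomy is thus a rotation through the integrated curvature,
\begin{equation}
\vartheta=\frac\beta8\iint_{\rm triangle}\frac{ds\,dt}{[(2s-\frac12)\beta t-s^2]^{3/2}}>0 .
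\label{angle}
\end{equation}

Every angle can be obtained by adjusting the triangle and repeating the loop. At the base point $g_\infty$ is the standard metric on $V$. We may also permute the skyrmions by a braid of fixed shape before the loop and undo that braid afterwards. By Eq.~(\ref{fixed}), this conjugates the limiting rotation by the permutation, and the loop stays contractible with $\Omega=\Theta=0$.

The generators so obtained span a nonzero subspace of $\mathfrak{so}(M-1)$ that is invariant under permutations. As a representation of the symmetric group, $\mathfrak{so}(M-1)$ is the second exterior power of the standard representation, which is irreducible.\cite{fh} The generators therefore span the whole algebra, and finite products of these rotations exhaust $SO(M-1)$.

We have thus proved the following. {\em For $M\ge4$ and any rotation ${\cal R}\in SO(M-1)$ of the magnon modes, there are contractible loops that enclose no flux, keep all separations at least $R$, and have holonomy}
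\begin{equation}
U_K=\Sym^K{\cal R}+O(1/\log R).
\label{so}
\end{equation}
Even with one reversed spin, a trivial braid of arbitrarily distant skyrmions can take a state into an orthogonal one.

\medskip\noindent
{\bf Fractional Filling Factors:}
For $m>1$ there is no determinant formula, but the spin dependence of the exchange phase can still be established. We keep $N$ finite and place two skyrmions at $\pm R/2$. We assume $N^\alpha\le R\le\sqrt N/2$ and $1\le K\le\kappa\log N$, with $\alpha,\kappa>0$ fixed. Then $u=R/f$, and
\[
n_K(R)\equiv\frac{\|\Psi^K\|^2}{\|\Psi^0\|^2}=\langle e_K(|u|^2)\rangle .
\]
Here $e_K(y)$ is the $K$th elementary symmetric function of $y(z_1),\dots,y(z_N)$, and the average is taken in the polarized state $\Psi^0$. We need two properties of this state.

The first is the Pauli principle. All occupied orbitals lie in the range of $P$, where the fermion field at $z$ has squared norm $k_\xi(z,z)\le\omega(z)^2/\pi$. The $j$-point function is therefore at most $\prod_i\omega(z_i)^2/\pi$. For $y\ge0$ this gives
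\begin{equation}
\langle e_j(y)\rangle\le\frac1{j!}\Big(\frac1\pi\int\omega^2y\Big)^j .
\label{pauli}
\end{equation}

The second is a density estimate. Fix $b\ge10$. Outside an event of probability at most $N^{4-b}$, for large $N$,
\begin{equation}
\Big|\sum_i\chi(z_i)-\frac\nu\pi\int\chi\Big|\le C\big(\|\nabla^2\chi\|_1\log N+\|\nabla^2\chi\|_\infty\big)
\label{density}
\end{equation}
for all smooth $\chi$ supported where $|z|^2\le mN$ and $r\ge1$. Our proof adapts the interpolation and minimum principle arguments developed for Coulomb gases in Ref.~\onlinecite{coulomb}.

Let $\Phi(z)=\log|f(z)|^2+m\sum_j\log|z-z_j|^2-|z|^2$, and let $\Phi_i$ be the same function with the term $j=i$ omitted. Given the other electrons, $z_i$ has density $e^{\Phi_i}/\int e^{\Phi_i}$. This is the density of a lowest Landau level orbital of degree at most $mN+2$. Consequently it is bounded by $1/\pi$, and its weight on $|z|>N$ is at most $2^{mN+3}e^{-N^2/2}$. With probability at least $1-N^{4-b}$, therefore, every electron satisfies
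\[
|z_i|\le N,\qquad\Phi_i(z_i)\ge\sup\Phi_i-b\log N .
\]
We call this the good event.

Let $\Phi_*$ be the supremum of $\Phi$ on $|z|\le N$. On the good event $\Phi_i(z_i)\ge\Phi_*-C\log N$. Write $e^{\Phi_i(z_i+w)}=|F(w)|^2e^{-|w|^2}$ with $F$ entire. Then $|F|\le2N^{b/2}|F(0)|$ on the unit disc. By the Schwarz lemma, $\Phi_i\ge\Phi_i(z_i)-1$ within a distance $\delta=N^{-b}$ of $z_i$.

Next let $\Upsilon(z)$ equal $|z|^2$ for $|z|^2\le mN$, and $mN[1+\log(|z|^2/mN)]$ otherwise. It is subharmonic and at most $|z|^2$. Put
\[
W(z)=m\sum_j\log|z-z_j|^2-\Upsilon(z)\ \ge\ \Phi(z)-\log|f(z)|^2 .
\]
For $|z-z_i|\le\delta$ the preceding bounds give $W\ge\Phi_*-C\log N+m\log(|z-z_i|^2/\delta^2)$. Outside these small discs $W$ is superharmonic, and it is bounded at infinity. The minimum principle gives $W\ge\Phi_*-C\log N$ there. On the support of $\chi$ we also have $W=\Phi-\log|f|^2\le\Phi_*$. On that support, then,
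\[
|W-\Phi_*|\le C\log N+m\sum_i\log_+\frac{\delta^2}{|z-z_i|^2},
\]
and the last sum has integral less than one. Equation (\ref{density}) now follows from
\[
\int(W-\Phi_*)\nabla^2\chi=4\pi m\sum_i\chi(z_i)-4\int\chi .
\]

To apply these estimates, put $r_0=\sqrt{\log N}$ and split $|u|^2=\chi+\chi'$ by a smooth cutoff, with both parts nonnegative. We take $\chi=|u|^2$ where $r\ge2r_0$ and $|z|\le R$, and $\chi=0$ where $r\le r_0$ or $|z|\ge2R$. Near each skyrmion $|u|^2=r^{-2}[1+O(r/R)]$, and far away $|u|^2\le CR^2/|z|^4$. Hence
\[
\frac1\pi\int\chi=4\log R+O(\log r_0),\qquad\int\omega^2\chi'\le C\log r_0,\qquad
\|\chi\|_\infty+\|\nabla^2\chi\|_1+\|\nabla^2\chi\|_\infty\le\frac C{r_0^2}.
\]
On the good event, Eq.~(\ref{density}) gives $Q\equiv\sum_i\chi(z_i)=4\nu\log R+O(\log r_0)$.

For a lower bound on $n_K$, we use
\[
K!\,e_K(|u|^2)\ge K!\,e_K(\chi)\ge(Q-K\|\chi\|_\infty)^K,\qquad K\|\chi\|_\infty\le C .
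\]
For an upper bound, we use
\[
e_K(|u|^2)\le\sum_je_j(\chi')\,\frac{Q^{K-j}}{(K-j)!}.
\]
By Eq.~(\ref{pauli}) and the binomial theorem, the good event then contributes at most $(4\nu\log R+C\log r_0)^K/K!$.

On the complementary event we use $e_K(|u|^2)\le\prod_i(1+|u(z_i)|^2)$. Summing Eq.~(\ref{pauli}) over $j$ with $y=(1+|u|^2)^{3/2}-1$ shows that the $3/2$ power of this product has mean at most $N^C$, with $C$ independent of $b$. By H\"older's inequality this event contributes at most $N^{C-b/3}$. The main term is at least $(4\nu\log R/K)^K\ge N^{-C}$, so this contribution is negligible for large $b$. We have shown that
\begin{equation}
n_K(R)=\frac1{K!}\big[4\nu\log R+O(\log\log N)\big]^K .
\label{nK}
\end{equation}

By Eq.~(\ref{defth}), $\theta_K-\theta_0=\pi K-\pi\,d\log n_K/d\log R^2$. Fix $0<\alpha_1<\alpha_2<1/2$, and let a bar denote the uniform average over $\log R$ for $N^{\alpha_1}\le R\le N^{\alpha_2}$. The average of the derivative requires Eq.~(\ref{nK}) only at the two end points. We thus obtain, for every odd $m$ and all $K\le\kappa\log N$,
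\begin{equation}
\overline{\theta_K-\theta_0}=\pi K-\pi K\;\overline{\Big(\frac1{\log R^2}\Big)}\,\Big[1+O\Big(\frac{\log\log N}{\log N}\Big)\Big].
\label{average}
\end{equation}
The filling factor has cancelled, and the spin dependence agrees with Eq.~(\ref{thetaK}). The value $\theta_0=\pi/m$ of Ref.~\onlinecite{asw} is neither used nor derived in this argument.

For $m>1$ we have proved only this averaged statement. We expect pointwise and non-Abelian analogues whenever the Laughlin plasma screens, but have not established them. All our results concern the states (\ref{wf}) and their spin projections, which are exact for the hard-core model. They leave open what happens at distances where the Coulomb and Zeeman energies cut off the tails, and they do not conflict with the results of Ref.~\onlinecite{ys} for $n>1$.

In summary, we have determined the Berry holonomy of unit skyrmions at $\nu=1$ from a closed formula for their overlaps. The statistics of polarized holes, combined with a permutation of the magnon modes, emerges for fixed spin and uniformly enlarged braids. At spins of order $\log R$ the exchange phase depends continuously on spin, and this persists on average at every Laughlin filling. For four or more skyrmions at $\nu=1$ the holonomy is not a function of the braid, even at infinite separation.

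\end{document}
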